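\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bt}{\mathbf t}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[All genera from genus zero]{All genera from genus zero:\\ duality, algebraicity and integrality with arbitrary insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
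Dubrovin, Yang and Zagier found that the all-genera one-point FJRW invariants of types $A_l$, $D_l$, $E_6$ are values of the genus zero calibration at a special point, and that after a Pochhammer normalization they have an algebraic generating function. We extend the first statement to every cohomological field theory with unit, semisimple or not, and to arbitrary further insertions. In the semisimple case we compute the special point. For all ADE types we deduce algebraicity jointly in all primary times, with any fixed descendant insertions. We also show that, apart from a common factor, the denominators involve only primes dividing $r(r+1)$, where $r$ is the Coxeter number.
\end{abstract}
\maketitle

\section{Introduction and description of the results}

This paper concerns a way of reading invariants of all genera off from genus zero. Consider a cohomological field theory (CohFT) with state space $V$, metric $\eta$, and basis $e_1,\dots,e_l$, where $e_1$ is the unit. Our conventions are those of \cite[\S2]{DYZ}. In particular, Greek indices are summed, raised and lowered using $\eta$. Double brackets $\cor{\cdots}_g$ denote derivatives of the genus $g$ free energy $\F_g(\bt)$. An argument $v\in V$ means that $t^{\alpha,0}=v^\alpha$ and all other times vanish. The \emph{calibration} consists of the functions $\theta_{\alpha,m}(v)=\cor{\tau_{\alpha,m}\tau_{1,0}}_0(v)$ for $m\ge0$, and we put $\theta_{\alpha,-1}=\eta_{\alpha1}$.

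For the FJRW theory of type $A_l$, $D_l$ or $E_6$, with Coxeter number $r$ and exponents $m_\alpha$, Dubrovin, Yang and Zagier \cite{DYZ} proved that there is a point $v^*\in V$ with
\begin{equation}\label{dyz}
\langle\tau_{\alpha,m_\alpha+(r+1)m}\rangle_g=\theta_{\alpha,m}(v^*),\qquad 2g-1=m_\alpha+rm .
\end{equation}
They also proved that these numbers, multiplied by $(m_\alpha/r)_m$, are the coefficients of an algebraic function, and so are integral away from finitely many primes. Their proofs go type by type. They expected the same for $E_7$ and $E_8$, and proposed studying general CohFTs \cite[Remarks 9 and 10]{DYZ}.

The descendant index in \eqref{dyz} equals $2g-1+m$, an expression in which the Lie algebra does not appear. Written in this way, the identity survives further insertions. In the 3-spin case, for example, $\theta_{2,1}=\frac12v_2^2+\frac1{18}v_1^3$, and we will see that
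\[
\sum_{g\ge0}s^{2g}\cor{\tau_{2,2g}}_g(v)=\frac{v_2^2}2+\frac1{18}\Bigl(v_1+\frac{s^2}{12}\Bigr)^3 .
\]
This gives $\langle\tau_{2,2}\tau_{2,0}^2\rangle_1=\frac1{36}$, $\langle\tau_{2,4}\tau_{2,0}\rangle_2=\frac1{864}$ and $\langle\tau_{2,6}\rangle_3=\frac1{31104}$. Only the last of these is covered by \eqref{dyz}.

To state the general result, put
\begin{align*}
J_\alpha(v;z)&=\sum_{m\ge-1}\theta_{\alpha,m}(v)\,z^{-m},\\
\J_\alpha(\bt,s;z)&=z\,\eta_{\alpha1}+\sum_{q\ge0}\eta_{\alpha\beta}\,t^{\beta,q}(-z)^q+\sum_{g,q\ge0}(sz)^{2g}\,\frac{\cor{\tau_{\alpha,q}}_g}{z^{q+1}} .
\end{align*}
The string equation gives $\J_\alpha(v,0;z)=J_\alpha(v;z)$.

\begin{theorem}\label{thm1}
For every CohFT with unit there are unique series $w\in V[[\bt,s^2]]$, without constant term, and $f=\sum_k f_kz^k\in V[z][[\bt,s^2]]$ such that
\begin{equation}\label{main}
\J_\alpha(\bt,s;z)=z\,f^\beta\,\frac{\p J_\alpha}{\p v^\beta}(w;z).
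\end{equation}
In particular, for all $m\ge1$,
\[
\sum_{g\ge0}s^{2g}\cor{\tau_{\alpha,2g-1+m}}_g=\sum_{k\ge0}f_k^\beta\,\frac{\p\theta_{\alpha,m+k+1}}{\p v^\beta}(w).
\]
\end{theorem}

In the language of \cite{Gi2}, the all-genera series $\J(\bt,s;-z)$ lies on the genus zero Lagrangian cone.

The point $w$ can be computed when the algebra $V$ is semisimple. Let $\varepsilon_i$ be its idempotents, $\Delta_i^{-1}=\eta(\varepsilon_i,\varepsilon_i)$, and let $u_i$ be the canonical coordinates vanishing at the origin. Let $R(z)$ be the Givental--Teleman matrix (see Section~\ref{s4}), and write $R^{-1}(z)e_1=\sum_{i,k}b_{i,k}z^k\varepsilon_i$.

\begin{theorem}\label{thm2}
Suppose that $V$ is semisimple. Define $\lambda_i(\sigma)\in\sigma^2\CC[[\sigma^2]]$ by inverting
\begin{equation}\label{curve}
\sigma=\frac2{\sqrt{\Delta_i}}\sum_{k\ge0}b_{i,k}\frac{(2\lambda)^{k+1/2}}{(2k+1)!!}.
\end{equation}
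Then $\displaystyle u_i\bigl(w(0,s)\bigr)=\frac1s\int_0^s\lambda_i(\sigma)\,d\sigma$.
\end{theorem}

Now let $\g$ be any simply-laced simple Lie algebra, with Cartan subalgebra $\h$, Weyl group $W$ and exponents $1=m_1\le\dots\le m_l=r-1$. Put $\nu_\alpha=m_\alpha/r$, and $(\nu)_m=\Gamma(\nu+m)/\Gamma(\nu)$ for all $m\in\ZZ$. We take the FJRW theory of $\g$-type in the normalization of \cite[\S3]{DYZ}, recalled in \eqref{bdy}. Its Frobenius manifold is $\h/W$ \cite{Du,FJR}. Let $\pi:\h\to V$ be the quotient map, scaled so that the roots $\varrho$ have square length $2$ for the intersection form. Fix $\xi\in\h$ with $\pi(\xi)=-e_1$; it is a regular eigenvector of a Coxeter element \cite{Kos}. Define a polynomial $D$ by
\[
D(\pi(x),\sigma)=\prod_{\varrho>0}\bigl(\varrho(x)^2+\sigma^2\bigr).
\]
The canonical coordinates of $v$, normalized as the eigenvalues of multiplication by the Euler field, are the roots $\lambda$ of $D(v-\lambda e_1,0)$.

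\begin{theorem}\label{thm3}
The FJRW invariants of every ADE type have the following properties.

\smallskip\noindent{\rm(i) [duality]} The formula $\Phi_s(v)_\alpha=v_\alpha+\sum_{g\ge1}s^{2g}\cor{\tau_{\alpha,2g-1}}_g(v)$ defines a polynomial automorphism $\Phi_s$ of $V$, and
\[
\sum_{g\ge0}s^{2g}\cor{\tau_{\alpha,2g-1+m}}_g(v)=\theta_{\alpha,m}\bigl(\Phi_s(v)\bigr),\qquad m\ge1 .
\]

\smallskip\noindent{\rm(ii) [special point]} For generic $v$, let $\lambda_1(\sigma),\dots,\lambda_l(\sigma)$ be the roots of $D(v-\lambda e_1,\sigma)$. The canonical coordinates of $\Phi_s(v)$ are $\frac1s\int_0^s\lambda_i(\sigma)\,d\sigma$. Those of $v^*=\Phi_1(0)$ are
\begin{equation}\label{ustar}
u_i^*=\frac1{r+1}\Bigl(\frac{\sqrt{-1}}{\varrho_i(\xi)}\Bigr)^r,
\end{equation}
where $\varrho_1,\dots,\varrho_l$ represent the orbits of the Coxeter element on the roots.

\smallskip\noindent{\rm(iii) [algebraicity]} For any $\alpha$ and any $\tau_B=\tau_{\beta_1,q_1}\cdots\tau_{\beta_n,q_n}$, $n\ge0$, the series
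\[
\mathcal G_{\alpha,B}(v,s)=\sum_{g,q\ge0}(\nu_\alpha)_{q+1-2g}\,\cor{\tau_{\alpha,q}\tau_B}_g(v)\,s^{2g}
\]
is an algebraic function of $(v,s)$. More precisely, it is a polynomial in $v$, $s$, $x$ and $1/D(\pi(x),0)$, where $x\in\h[[v,s]]$ is the solution of $\pi(x)=\Phi_s(v)-e_1$ with constant term $\xi$.

\smallskip\noindent{\rm(iv) [integrality]} For fixed $\alpha$ and $B$, the coefficients
\[
a_g=(\nu_\alpha)_{q+1-2g}\,\langle\tau_{\alpha,q}\tau_B\rangle_g
\]
of $\mathcal G_{\alpha,B}(0,s)$ generate a finitely generated $\ZZ[\frac1{r(r+1)}]$-module. Thus, in a basis where they are rational, they lie in $\frac1N\ZZ[\frac1{r(r+1)}]$ for some $N$ independent of $g$. No prime factor of $r+1$ can be omitted from this statement, even for $n=0$.
\end{theorem}

The duality and algebraicity theorems of \cite{DYZ}, and their expected analogues for $E_7$ and $E_8$, are the case $v=0$, $n=0$. The primes allowed by (iv) are $2,3,13$ for $E_6$; $2,3,19$ for $E_7$; and $2,3,5,31$ for $E_8$.

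\begin{remark}
The proof of Theorem~\ref{thm1} does not use the loop axiom, and it works over any commutative $\QQ$-algebra. So it also covers partial CohFTs and theories over a Novikov ring. The BCFG invariants of \cite{LRZ} are among the ADE ones, so they too are algebraic and integral in the sense of (iii) and (iv). We let only one descendant index vary with $g$, and we do not treat the two additional normalizations found for $A_4$ in \cite{DYZ}.
\end{remark}

\begin{remark}
Besides \cite{DYZ}, the closest earlier work is that of Liu and Pandharipande \cite{LP}, whose tautological relation is the geometric input for Theorem~\ref{thm1}. They used it to prove identities conjectured by K.~Liu and Xu, and Lemma~\ref{pairing} is one of these, restated for CohFTs. Their relations were later applied to Poisson brackets and double ramification cycles \cite{HS,BHS}. Section~\ref{s3} adapts Givental's argument for the genus zero cone \cite{Gi2}. The series \eqref{curve} is, up to normalization, the odd part of the local spectral curve of \cite{DOSS}. In type $A$ the one-point numbers are also given by an integral of Br\'ezin and Hikami \cite{BH}. Section~\ref{s6} uses the topological ODE of \cite{BDY1,BDY2}, whose reduction to rank $l$ we carry out over $\ZZ[1/r]$.
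\end{remark}

\noindent{\bf Organization of the paper.} Sections~\ref{s2} and~\ref{s3} prove Theorem~\ref{thm1}, and Section~\ref{s4} proves Theorem~\ref{thm2}. Parts (i)--(iii) of Theorem~\ref{thm3} are proved in Section~\ref{s5}, and part (iv) in Section~\ref{s6}.

\section{Cohomological field theories and the Liu--Pandharipande relation}\label{s2}

We work with formal series in $\bt$ and $s^2$ whose coefficients are Laurent polynomials in $z$. Such a series is \emph{regular} if it contains no negative powers of $z$. Let $\mathfrak m$ be the ideal of series with zero constant term in $(\bt,s^2)$. Letters $a,b,c$ stand for pairs $(\alpha,q)$, and $\p_a=\p/\p t^a$, $\p_\alpha=\p_{\alpha,0}$. Raising the index, we view $J$ and $\J$ as $V$-valued. Define matrices $S(v;z)$ and $\cS$ by
\[
Se_\beta=\p_\beta J,\qquad \cS e_\beta=\p_\beta\J .
\]
Since $\p_{\beta,q}\J\equiv(-z)^qe_\beta$ modulo $\mathfrak m$, both are invertible.

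Let $C_\beta=(c_{\beta\gamma}^\delta(v))$ be the matrix of multiplication by $e_\beta$. The genus zero topological recursion relation and the string and dilaton equations give
\begin{gather}
z\,\p_\beta S=SC_\beta,\qquad J=zSe_1,\label{qde}\\
\J=z\Bigl(\p_{1,0}-\sum_{q\ge0} t^{\alpha,q+1}\p_{\alpha,q}\Bigr)\J,\qquad s\,\p_s\cS=\Bigl(\p_{1,1}-\sum_a t^a\p_a\Bigr)\cS .\label{sd}
\end{gather}

For $n\ge2$ and $2g-2+n>0$, consider the class on $\M_{g,n}$
\[
\Xi_{g,n}(z)=\frac1{z-\psi_2}+\frac1{-z-\psi_1}+\sum\iota_*\frac1{(z-\psi_\bullet)(-z-\psi_\circ)} .
\]
The sum runs over the boundary divisors that separate the markings $1$ and $2$. Here $\iota$ is the gluing map, and $\bullet$, $\circ$ are the branches of the node on the sides of $1$ and $2$ respectively.

\begin{lemma}\label{LP}
The class $z^{2g}\,\Xi_{g,n}(z)$ is a polynomial in $z$.
\end{lemma}
\begin{proof}
Clearly $\Xi_{0,3}=0$. For $g\ge1$ and $k\ge2g$, Proposition~2 of \cite{LP} states that on $\M_{g,2}$
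\[
-\psi_1^k+(-1)^k\psi_2^k+\sum_{\substack{g_1+g_2=g\\ g_1,g_2>0}}\ \sum_{i+j=k-1}(-1)^i\,\iota_*\bigl(\psi_\bullet^i\psi_\circ^j\bigr)=0 .
\]
The left side is $(-1)^k$ times the coefficient of $z^{-k-1}$ in $\Xi_{g,2}$.

It remains to check that $\Xi_{g,n+1}$ is the pull-back of $\Xi_{g,n}$. The pull-back of $1/(\pm z-\psi_i)$ equals $1/(\pm z-\psi_i)$ plus $\mp1/z$ times the push-forward of the same class along the $i$th section. For $i=1,2$ these corrections are the terms of $\Xi_{g,n+1}$ in which one side is a rational curve marked only by $i$ and $n+1$. For a boundary term, the corrections from $\bullet$ and $\circ$ are the same class with the factors $-1/z$ and $+1/z$, so they cancel.
\end{proof}

For $V$-valued series put $(F,G)=\eta\bigl(F(z),G(-z)\bigr)$.

\begin{lemma}\label{pairing}
The series $(\p_a\J,\p_b\J)$ is regular for all $a$ and $b$.
\end{lemma}
\begin{proof}
Let $a=(\beta,p)$ and $b=(\gamma,q)$. Apart from the regular term $(-z)^pz^q\eta_{\beta\gamma}$, the pairing is the sum over $g$ of $(sz)^{2g}$ times
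\[
z^q\cor{\tau_a,\tfrac{e_\gamma}{z-\psi}}_g+(-z)^p\cor{\tfrac{e_\beta}{-z-\psi},\tau_b}_g+\sum_{g_1+g_2=g}\cor{\tau_a,\tfrac{e_\alpha}{z-\psi}}_{g_1}\cor{\tfrac{e^\alpha}{-z-\psi},\tau_b}_{g_2}.
\]
Replacing $z^q$ by $\psi_2^q$ and $(-z)^p$ by $\psi_1^p$ changes this only by regular terms. By the splitting axiom the result is
\[
\sum_n\frac1{n!}\int_{\M_{g,n+2}}\Xi_{g,n+2}(z)\,\psi_1^p\psi_2^q\;\Omega_{g,n+2}\bigl(e_\beta,e_\gamma,\bt(\psi_3),\dots,\bt(\psi_{n+2})\bigr),
\]
where $\Omega$ is the CohFT and $\bt(\psi)=\sum t^{\alpha,k}\psi^ke_\alpha$. Now apply Lemma~\ref{LP}.
\end{proof}

\section{Reduction to genus zero}\label{s3}

Let $\mathcal T$ be the set of vectors $\cS F$ with $F$ regular. By Lemma~\ref{pairing}, the matrix with entries $(\p_\beta\J,\p_\gamma\J)$ is regular. It is congruent to $\eta$ modulo $\mathfrak m$, so its inverse is regular too. Hence
\begin{equation}\label{T}
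G\in\mathcal T\iff (G,\p_\gamma\J)\text{ is regular for all }\gamma .
\end{equation}
In particular, all $\p_a\J$ lie in $\mathcal T$.

\begin{lemma}\label{griff}
The matrices $z\,\cS^{-1}\p_a\cS$ and $z\,\cS^{-1}s\p_s\cS$ are regular.
\end{lemma}
\begin{proof}
Let $P_{abc}(z)$ be the polar part of $(\p_a\p_b\J,\p_c\J)$. It is symmetric in $a,b$, and differentiating Lemma~\ref{pairing} gives $P_{abc}(z)=-P_{cab}(-z)$. Applying this three times shows that $P_{abc}$ is odd in $z$.

The regular vectors $\cS^{-1}\p_{\beta,q}\J$ are congruent to $(-z)^qe_\beta$. By induction on the degree of monomials, every element of $\mathcal T$ is therefore of the form $\sum_cY^c\p_c\J$, with $Y^c\in\CC[[\bt,s^2]]$ and each monomial occurring in finitely many $Y^c$. So the polar part of $(\p_a\p_b\J,G)$ is odd for every $G\in\mathcal T$.

Taking $G=z\p_c\J$, we find that the polar part of $zP_{abc}$ is odd. It is also even, so it vanishes. By \eqref{T}, $z\p_a\p_b\J\in\mathcal T$, which proves the first claim. The second follows from the dilaton equation in \eqref{sd}.
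\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Grade series by the eigenvalues of
\[
N=\tfrac12s\p_s+\sum_{q\ge1}t^{\alpha,q}\p_{\alpha,q},
\]
and let $\mathfrak n$ be the ideal of terms of positive degree. The matrices $A_\beta=z\cS^{-1}\p_\beta\cS$ and $A_N=z\cS^{-1}N\cS$ are regular by Lemma~\ref{griff}. Let $\bar A_\beta$, $\bar A_N$ be their values at $z=0$. Since $N$ and the $\p_\beta$ commute, we have
\[
[A_\beta,A_N]=z(NA_\beta-\p_\beta A_N),\qquad [A_\beta,A_\gamma]=z(\p_\gamma A_\beta-\p_\beta A_\gamma).
\]
So all the barred matrices commute.

Modulo $\mathfrak n$ we have $\cS\equiv S(v)$, $A_\beta\equiv C_\beta$ and $A_N\equiv0$. Thus the vectors $\bar A_\beta e_1$ form a basis, and there are $Y^\beta\in\mathfrak n$, independent of $z$, such that $\bar A_N-Y^\beta\bar A_\beta$ kills $e_1$. This matrix then kills every $\bar A_\gamma e_1$, so it is zero. For the derivation $\mathcal D=N-Y^\beta\p_\beta$ we obtain
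\[
\mathcal D\cS=\cS B,\qquad B\text{ regular},\quad B\equiv0\pmod{\mathfrak n}.
\]

The operator $\mathcal D-N$ raises the degree. Solving degree by degree, we find a series $w\equiv v\pmod{\mathfrak n}$, independent of $z$, with $\mathcal Dw=0$. The matrix $G=S(w)^{-1}\cS$ satisfies $\mathcal DG=GB$ and $G\equiv1\pmod{\mathfrak n}$. The degree $k$ part of this equation expresses $kG_k$ through the $G_j$ with $j<k$, with regular coefficients. Hence $G$ is regular.

By the string equation in \eqref{sd}, $\J=z\cS F$ with $F$ regular. So $\J=zS(w)f$ with $f=GF$, which is \eqref{main}.

For uniqueness, note that $f\equiv e_1$ modulo $\mathfrak m$ and that $zS(w)e_1=ze_1+w+O(w^2)$. If two solutions $(w,f)$ and $(w',f')$ agree in total degree less than $k$ in $(\bt,s^2)$, then $(w-w')+z(f-f')=0$ in degree $k$. So they agree in degree $k$ as well.
\end{proof}

\section{The special point}\label{s4}

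We start with the trivial CohFT of rank one, marked by the superscript $\pt$. Here $J^\pt=ze^{v/z}$, so Theorem~\ref{thm1} reads
\begin{equation}\label{ptform}
\J^\pt=ze^H,\qquad H=w^\pt/z+\text{regular}.
\end{equation}
By the dimension constraint, only finitely many monomials in $t^2,t^3,\dots$ accompany given powers of $t^0,t^1,s,z$. So these times may be given numerical values.

\begin{lemma}\label{point}
Theorem~\ref{thm2}, with $\Delta_i=1$ and $b_{i,k}=b_k$ in \eqref{curve}, gives the value of $w^\pt$ at $t^0=t^1=0$, $t^{k+1}=-b_k$ $(k\ge1)$. That is, this value is $\frac1s\int_0^s\lambda(\sigma)\,d\sigma$, where $\sigma=2\sum_{k\ge0} b_k(2\lambda)^{k+1/2}/(2k+1)!!$ and $b_0=1$.
\end{lemma}
\begin{proof}
Keep $x=t^0$ as a variable, write $'=\p_x$, and put $K_q=\sum_g\hbar^g\cor{\tau_q\tau_0}_g$, $K_{-1}=1$, $u=K_0$. The Witten--Kontsevich theorem \cite{Wi,Kon} gives
\[
(2q+1)K_q'=u'K_{q-1}+2uK_{q-1}'+\tfrac\hbar4K_{q-1}''',\qquad q\ge0 .
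\]
The genus zero part $u_0$ of $u$ is determined by $x=\chi(u_0)$, where $\chi(u)=\sum_k b_ku^{k+1}/(k+1)!$.

Set $\hbar=s^2z^2$. Then $K=\p_x\J^\pt=\sum K_qz^{-q-1}$ satisfies
\[
z\,(2s\p_s-2z\p_z-1)K'=u'K+2uK'+\tfrac14s^2z^2K''' .
\]
By \eqref{ptform}, $K$ is $e^{w/z}$ times an invertible regular series, where $w=w^\pt$. Divide by $K$ and compare the coefficients of $z^{-1}$:
\[
2(s\p_sw+w)w'=2u_0w'+\tfrac14s^2w'^3 .
\]
As $w'$ is invertible, the series $\lambda=\p_s(sw)$ and $y=sw'$ satisfy $\lambda=u_0+y^2/8$.

Since $\p_sy=\lambda'$, the operator $\p_s-\frac y4\p_x$ kills $\lambda$ and sends $y$ to $u_0'$. It therefore kills
\[
\int_0^y\frac{d\chi}{du}\Bigl(\lambda-\frac{\mu^2}8\Bigr)\,d\mu-s .
\]
This series vanishes at $s=0$, hence identically. At $x=0$ we have $y=\sqrt{8\lambda}$, and evaluating the integral gives $s=2\sum b_k(2\lambda)^{k+1/2}/(2k+1)!!$. Integrating $\lambda=\p_s(sw)$ finishes the proof.
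\end{proof}

We now recall the Givental--Teleman theorem \cite{Gi1,Te}, in the conventions of \cite[\S2]{PPZ}. For a semisimple CohFT there is a series $R(z)\in1+z\operatorname{End}(V)[[z]]$ with $R(z)R^*(-z)=1$ such that, up to an additive constant,
\begin{equation}\label{GT}
\sum_g\hbar^{g-1}\F_g(\bt)=\log\bigl(e^{\hbar P}Z\bigr),\qquad Z=\exp\sum_{j,g}(\Delta_j\hbar)^{g-1}\F^\pt_g(\bt_j).
\end{equation}
Here $P$ is the second-order operator whose contraction is the edge bivector
\[
\frac{\eta^{-1}-R^{-1}(\psi')\,\eta^{-1}R^{-1}(\psi'')^{\top}}{\psi'+\psi''},
\]
and the right side of \eqref{GT} is evaluated at
\begin{equation}\label{subst}
\sum_j\bt_j(\psi)\,\varepsilon_j=\psi\bigl(e_1-R^{-1}(\psi)e_1\bigr)+R^{-1}(\psi)\,\bt(\psi).
\end{equation}
To make the sums below finite at each order, replace $R(z)$ by $R(\mu z)$ with a formal variable $\mu$. By the dimension constraint the power of $\mu$ is determined by those of $v,s,z$, so we can put $\mu=1$ at the end.

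\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\bt=v$ and $\hbar=s^2z^2$. We first claim that
\begin{equation}\label{wick}
R(-z)^{-1}\J(v,s;z)=\sum_i\varepsilon_i\,\frac{e^{\hbar P}\bigl(Z\cdot\J^\pt(\bt_i,\sqrt{\Delta_i}\,s;z)\bigr)}{e^{\hbar P}Z}.
\end{equation}
Pair both sides with $R^{-1}(z)e$, where $e\in V$. The left side becomes $\eta(\J,e)$. By \eqref{GT}, its correlator part is obtained by inserting
\[
\frac{R^{-1}(\psi)e}{z-\psi}=\frac{R^{-1}(z)e}{z-\psi}+\frac{R^{-1}(z)e-R^{-1}(\psi)e}{\psi-z}.
\]
The first summand gives the correlator part of $\J^\pt$. The second is the edge bivector at $\psi'=-z$, contracted with $R^{-1}(z)e$. It is therefore the term produced by commuting $e^{\hbar P}$ with $\bt_i(-z)$. The remaining terms agree because \eqref{subst} gives $\sum_i(z+\bt_i(-z))\varepsilon_i=R(-z)^{-1}(ze_1+v)$. This proves \eqref{wick}.

Substitute \eqref{ptform} into \eqref{wick}. By Wick's theorem, the $i$th coefficient is $z$ times the exponential of a sum over connected graphs. Each graph has $k\ge1$ vertices labelled by $H$, and its other vertices are labelled by various $\F_g^\pt$. Let $G$ be its number of loops plus the sum of these genera. The graph carries the factor $\hbar^{G+k-1}$, and each $H$ has a simple pole, so its contribution is $O(z^{2G+k-2})$. Thus
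\[
R(-z)^{-1}\J(v,s;z)=\sum_i\varepsilon_i\,z\exp\bigl(U_i(v,s)/z+\text{regular}\bigr),
\]
where only trees with $k=1$ and $G=0$ contribute to $U_i$.

At $v=0$ all $t_j^0$ and $t_j^1$ vanish, and so do the first derivatives of $\F_0^\pt$. Only the one-vertex tree survives. By Lemma~\ref{point},
\[
U_i(0,s)=\frac1s\int_0^s\lambda_i(\sigma)\,d\sigma .
\]

At $s=0$ we obtain
\begin{equation}\label{Ji}
R(-z)^{-1}J=\sum_i\varepsilon_iJ_i,\qquad J_i=ze^{U_i(v,0)/z}\sum_{k\ge0}\beta_{i,k}(v)(-z)^k,\qquad\beta_{i,k}(0)=b_{i,k}.
\end{equation}
The leading terms of \eqref{qde} give $\p_\beta U_i\,\p_\gamma U_i=c_{\beta\gamma}^\delta\p_\delta U_i$ at $s=0$. Also $U_i(v,0)=v_i+O(v^2)$ for $v=\sum v_i\varepsilon_i$. Hence $U_i(v,0)=u_i(v)$.

Finally, by \eqref{main} and \eqref{Ji}, the $i$th coefficient of $R(-z)^{-1}\J(0,s;z)$ is also $ze^{u_i(w(0,s))/z}$ times a regular series. Comparing the two expressions gives $u_i(w(0,s))=U_i(0,s)$.
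\end{proof}

\section{The ADE series}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
Put $\deg t^{\alpha,q}=r+1-m_\alpha-rq$, $\deg z=r$ and $\deg s=1$. By the dimension constraint, $\J_\alpha$ and $J_\alpha$ are homogeneous of degree $m_\alpha+1$. The uniqueness in Theorem~\ref{thm1} shows that $w^\beta$ is homogeneous of degree $\deg v^\beta$, and that $f^\beta$ is homogeneous of degree $1-m_\beta\le0$.

On setting $\bt=v$, all remaining variables have positive degree. Hence $f=e_1$, and $w$ is a polynomial. By \eqref{qde}, $\J(v,s;z)=J(w;z)$. The coefficient of $z^0$ gives $w=\Phi_s(v)$, and the other coefficients give the stated identity. The difference $\Phi_s(v)^\beta-v^\beta$ is divisible by $s^2$, so it involves only coordinates of degree less than $\deg v^\beta$. Thus $\Phi_s$ is an automorphism, and it commutes with translations along $e_1$.
\end{proof}

Let $E=\frac1r\sum_\alpha(r+1-m_\alpha)v^\alpha\p_\alpha$ be the Euler field. The next lemma is Dubrovin's description of the periods \cite{Du}.

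\begin{lemma}\label{linear}
Let $\phi$ be a formal function at a point of $\h$ such that $\p_\beta\p_\gamma\phi=c_{\beta\gamma}^\delta\p_\delta\p_1\phi$ and $E\phi=\phi/r$. Then $\phi$ is a linear function on $\h$.
\end{lemma}
\begin{proof}
The intersection form is $g^{\alpha\epsilon}=E^\gamma c_\gamma^{\alpha\epsilon}$, with contravariant Christoffel symbols $\Gamma_\beta^{\alpha\epsilon}=(1-\nu_\epsilon)c_\beta^{\alpha\epsilon}$ \cite[Lecture 3]{Du}. By associativity and homogeneity,
\[
g^{\alpha\epsilon}\p_\epsilon\p_\beta\phi=c_\beta^{\alpha\epsilon}E(\p_\epsilon\phi)=-\Gamma_\beta^{\alpha\epsilon}\p_\epsilon\phi .
\]
So the Hessian of $\phi$ on $\h$ vanishes. Homogeneity excludes a constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
Let $v_0$ have distinct canonical coordinates, and fix $i$. After a translation along $e_1$ we may assume $u_i(v_0)=0$. The CohFT shifted to $v_0$ is semisimple; we mark its objects with a tilde. The ancestor--descendant formula \cite{KM} and \eqref{qde} give
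\[
\J(v_0,s)=S(v_0)\,\widetilde\J(0,s),\qquad S(v_0+v)=S(v_0)\,\widetilde S(v).
\]
By uniqueness, $\widetilde w(0,s)=\Phi_s(v_0)-v_0$. In view of Theorem~\ref{thm2}, it remains to identify the series \eqref{curve}.

For a homogeneous theory, $R$ satisfies $[R_{k+1},E\,\cdot\,]=(k+\mu)R_k$ with $\mu=\operatorname{diag}(\nu_\alpha-\frac12)$ \cite{Te,PPZ}. For the function $J_i$ of \eqref{Ji}, this gives $(z\p_z+E)\p_\beta J_i=(\nu_\beta-\frac12)\p_\beta J_i$ at $v_0$. The same then holds everywhere, since both sides solve the linear system \eqref{qde}. Hence $E\beta_{i,k}=(\frac1r-k-\frac12)\beta_{i,k}$, and $\p_1\beta_{i,k}=0$ because $z\p_1J_i=J_i$.

The substitution $z^{k+1}e^{u_i/z}\mapsto(-1)^k(-2u_i)^{k+1/2}/(2k+1)!!$ commutes with all $\p_\beta$. It follows that
\[
\phi=\frac2{\sqrt{\Delta_i}}\sum_k\beta_{i,k}\frac{(-2u_i)^{k+1/2}}{(2k+1)!!}
\]
satisfies the equations of Lemma~\ref{linear}. A point of $\h$ above $v_0$ lies on a single mirror $\varrho=0$, and $\sqrt{u_i}$ and the other $u_j$ are local coordinates there. So $\phi$ is linear. It is odd under the reflection, hence proportional to $\varrho$.

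For the intersection form, $du_i$ has square length $u_i\Delta_i$, up to higher order terms at $v_0$. Since $\phi^2=-8u_i/\Delta_i+\cdots$, the square length of $d\phi$ is $-2$. Thus $\phi^2=-\varrho^2$. The value of $\phi$ at $v_0-\lambda e_1$ is \eqref{curve}, so $D(v_0-\lambda_i(\sigma)e_1,\sigma)=0$. As $D$ has degree $l$ in $\lambda$, this proves the first assertion.

Now continue analytically to $s=\infty$ along a ray that avoids the finitely many points where two $\lambda_i$ meet. By homogeneity, the canonical coordinates of $\Phi_s(v_0)$, divided by $s^r$, tend to those of $v^*$. Likewise the $\lambda_i(\sigma)/\sigma^r$ tend to the roots of
\[
D(-\lambda e_1,1)=\prod_{i=1}^l\Bigl(1-\lambda\bigl(\varrho_i(\xi)/\sqrt{-1}\bigr)^r\Bigr).
\]
Integration supplies the factor $1/(r+1)$ in \eqref{ustar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(iii)]
Let $\mathcal L_\alpha$ be the linear map $z^{-m}\mapsto(\nu_\alpha)_m$. Put
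\[
x_\alpha=\mathcal L_\alpha J_\alpha,\qquad\phi_\beta^{(k)}=\mathcal L_\alpha(z^k\p_\beta J_\alpha)\qquad(k\in\ZZ).
\]
We have $\p_1\theta_{\alpha,m}=\theta_{\alpha,m-1}$ and $E\theta_{\alpha,m}=(m+\nu_\alpha+\frac1r)\theta_{\alpha,m}$. Together with \eqref{qde}, these give
\begin{equation}\label{euler}
(E-\p_1)x_\alpha=\frac{x_\alpha}r,\qquad(E-\p_1)\phi_\beta^{(k)}=(k-1+\nu_\beta)\phi_\beta^{(k)},\qquad\p_\gamma\phi_\beta^{(k)}=c_{\beta\gamma}^\delta\phi_\delta^{(k-1)} .
\end{equation}
Let $x(v)\in\h[[v]]$ solve $\pi(x)=v-e_1$ with $x(0)=\xi$. The Euler field at $v-e_1$ is $E-\p_1$, and the structure constants do not depend on $v^1$. By Lemma~\ref{linear}, the $x_\alpha$ are linear functions of $x(v)$. They are a full set of coordinates, since $\p_\beta x_\alpha(0)=\eta_{\alpha\beta}$.

The ring $\mathcal R$ generated by the $x_\alpha$ and $1/D(v-e_1,0)$ contains the $v^\beta$. It is stable under the $\p_\beta$, because the Jacobian of $\pi$ is a multiple of $\prod_{\varrho>0}\varrho$. So it contains $\phi_\beta^{(k)}=\p_1^{-k}\p_\beta x_\alpha$ for $k\le0$. Since $k-1+\nu_\beta$ is never zero, the last two equations in \eqref{euler} show by induction that $\phi_\beta^{(k)}\in\mathcal R$ for all $k$.

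Differentiate \eqref{main} with respect to $t^{\beta_1,q_1},\dots,t^{\beta_n,q_n}$, reduce the higher derivatives of $J$ by \eqref{qde}, and set $\bt=v$. The derivatives of $w$ and $f$ become homogeneous series in variables of positive degree, hence polynomials. The result is therefore a finite sum
\[
\sum_kP_k^\beta(v,s)\,z^k\,(\p_\beta J_\alpha)\bigl(\Phi_s(v);z\bigr)
\]
with polynomials $P_k^\beta$. Applying $\mathcal L_\alpha$ shows that $\mathcal G_{\alpha,B}$ differs by a polynomial from $\sum_kP_k^\beta\,\phi_\beta^{(k)}(\Phi_s(v))$.
\end{proof}

\section{Integrality}\label{s6}

Put $X(s)=x(\Phi_s(0))$. This is an even series, and by (i) its coordinates are
\begin{equation}\label{X}
X_\alpha(s)=\frac{\eta_{\alpha1}}{\nu_\alpha-1}+\sum_{m\ge0}(\nu_\alpha)_m\,\theta_{\alpha,m}(v^*)\,s^{m_\alpha+1+rm}.
\end{equation}
Moreover,
\begin{equation}\label{DX}
D\bigl(\pi(X(s)),0\bigr)=\prod_{\varrho>0}\varrho(\xi)^2\cdot\prod_{i=1}^l(1-u_i^*s^r).
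\end{equation}
By (iii), everything depends on the denominators of $X$. We call an algebraic number an \emph{$r$-unit} if it is a unit at all primes not dividing $r$. Let $C_\g$ be the Cartan matrix, and let $n_0=1,n_1,\dots,n_l$ be the marks of the extended Dynkin diagram. All prime factors of $\det C_\g$ and of the $n_i$ divide $r$. In particular, all bad primes and torsion primes divide $r$.

\subsection{A recursion over $\ZZ[1/r]$}
Take a Chevalley basis of $\g$, with simple root vectors $E_1,\dots,E_l$ and lowest root vector $E_0$. Put $I_+=E_1+\dots+E_l$, $\Lambda(\lambda)=I_++\lambda E_0$ and $\Lambda=\Lambda(1)$. The element $\Lambda$ is regular semisimple and conjugate to a multiple of $\xi$ \cite{Kos}.

We use the following theorem of Bertola, Dubrovin and Yang (\cite[\S1.4]{BDY2}; see also \cite[\S3]{DYZ}). For each $\alpha$, the equation $dM/d\lambda=[M,\Lambda(\lambda)]$ has a solution $M\in\lambda^{-\nu_\alpha}\g((\lambda^{-1}))$ with
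\begin{equation}\label{bdy}
(E_0|M)=\delta_{\alpha,l}\lambda^{-\nu_l}+c_\alpha\sum_{m\ge0}(-1)^q\kappa^{-m}\,\Gamma(\nu_\alpha+q+2)\,\langle\tau_{\alpha,q}\rangle\,\lambda^{-\nu_\alpha-q-2}.
\end{equation}
Here $q=m_\alpha+(r+1)m$, $\kappa=(\sqrt{-r})^{-r}$ and $c_\alpha\ne0$.

The first lemma rests on the classical computation of the affine Toda masses \cite{Fr}.

\begin{lemma}\label{units}
The non-zero eigenvalues $\varrho(\Lambda)$ of $\ad\Lambda$ are $r$-units.
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the root of $E_i$, and let $F_i$, $H_i$ complete $E_i$ to a standard triple $(0\le i\le l)$. The element $\Lambda'=\sum n_iF_i$ commutes with $\Lambda$, because $\sum n_iH_i=0$. The automorphism acting in height $k$ by $e^{2\pi\sqrt{-1}\,k/r}$ has fixed algebra $\h$ and commutes with $\ad\Lambda\,\ad\Lambda'$.

Take a root vector for the centralizer of $\Lambda$, with root $\varrho$, and sum it over its orbit under this automorphism. The summands have distinct eigenvalues for $\ad\Lambda$, so we get a non-zero vector in $\h$. It is an eigenvector of $\ad\Lambda\,\ad\Lambda'$ with eigenvalue $\varrho(\Lambda)\varrho(\Lambda')$.

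On $\h$ this operator is the integer matrix $H\mapsto\sum n_i\alpha_i(H)H_i$. By the Cauchy--Binet formula its determinant is
\[
\sum_jn_j^2\det C_\g\prod_{i\ne j}n_i=r\det C_\g\prod_in_i ,
\]
an $r$-unit. So $\varrho(\Lambda)\varrho(\Lambda')$ is an $r$-unit, and both factors are algebraic integers.
\end{proof}

\begin{lemma}\label{rec}
For each $\alpha$ there are vectors $y_m\in\CC^l$, zero for $m\ll0$, with last component $\theta_{\alpha,m}(v^*)$ for $m\ge0$, such that
\[
(m+N)\,y_m=U\,y_{m-1}\qquad(m\in\ZZ).
\]
The $l\times l$ matrices $N$ and $U/\kappa$ have entries in $\ZZ[\frac1{r(r+1)}]$, and the eigenvalues of $(r+1)U$ are $r$-units.
\end{lemma}
\begin{proof}
Over $\ZZ[1/r]$ the cokernel of $\ad I_+$ is torsion-free \cite[\S2]{Sp}. So its image has a complement with a basis $\gamma_1,\dots,\gamma_l=E_0$ of heights $-m_1,\dots,-m_l$. Its kernel has a basis of heights $m_1,\dots,m_l$, and has a graded complement $\mathfrak c$.

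Write $\p=d/d\lambda$ and $F_Y=(Y|M)$. The differential equation says that
\[
F_{[I_+,Y]}=\p F_Y-\lambda F_{[E_0,Y]}\qquad(Y\in\g).
\]
Give $\p$ weight $1$ and $\lambda$ weight $r$. By induction on the height, the equations with $Y\in\mathfrak c$ express every $F_Y$ through the $F_{\gamma_b}$.

There remain $l$ equations, from the basis of the kernel. In the $a$th one, $F_{\gamma_b}$ is acted on by a $\ZZ[1/r]$-combination of words in $\p$ and $\lambda$ of weight $m_a+m_b+1$. This weight is less than $2r$, so each word contains $\lambda$ at most once. Applying $\p^{r-m_a}$ to the $a$th equation, we obtain
\[
(A\,\p^{r+1}+B\,\lambda\p+C)\,\mathbf F=0,\qquad\mathbf F=\bigl(\p^{m_b}F_{\gamma_b}\bigr)_{b=1}^l,
\]
with matrices $A,B,C$ over $\ZZ[1/r]$.

If $\p$ is replaced by $1$, the same elimination is a sequence of unimodular row and column operations on $1-\ad\Lambda(\lambda)$. Hence $\det(A+\lambda B)$ is a unit times
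\[
\det\bigl(1-\ad\Lambda(\lambda)\bigr)=\prod_{i=1}^l\bigl(1-\lambda\varrho_i(\Lambda)^r\bigr).
\]
By Lemma~\ref{units}, $B$ is invertible over $\ZZ[1/r]$, and the eigenvalues $-\varrho_i(\Lambda)^{-r}$ of $B^{-1}A$ are $r$-units.

Write $\mathbf F=\sum\mathbf F_n\Gamma(n)\lambda^{-n}$, with $n\in\nu_\alpha+\ZZ$. Then $(nB-C)\mathbf F_n=(-1)^{r+1}A\mathbf F_{n-r-1}$. Put $n_*=\nu_\alpha+m_\alpha+r+1$. By \eqref{bdy} and (i), we may take $y_m$ to be a constant multiple of $((-1)^{r+1}\kappa)^m\,\mathbf F_{n_*+(r+1)m}$, with
\[
N=\frac{n_*-B^{-1}C}{r+1},\qquad U=\frac{\kappa B^{-1}A}{r+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{xi}
All the numbers $\varrho(\xi)$ and $(r+1)u_i^*$ are $r$-units.
\end{lemma}
\begin{proof}
The vector $\mathbf h=\sum_m(\nu_\alpha)_my_m\lambda^{-m-\nu_\alpha}$ satisfies $(\lambda-U)\,d\mathbf h/d\lambda=(N-\nu_\alpha)\mathbf h$. So its only finite singularities are eigenvalues of $U$. Up to finitely many powers of $\lambda$, its last component is the $\alpha$th coordinate of $\lambda^{1/r}X(\lambda^{-1/r})$.

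This algebraic function solves $\pi(x)=v^*-\lambda e_1$. It is branched at infinity, hence also at a finite point, which must be one of the non-zero numbers $u_i^*$. That $u_i^*$ is then an eigenvalue of $U$. By \eqref{ustar}, one $\varrho(\xi)$ is an $r$-unit. Since $\xi$ is conjugate to a multiple of $\Lambda$, Lemma~\ref{units} shows that all of them are.
\end{proof}

\subsection{Reduction modulo $p$}
By Demazure \cite{De}, the $W$-invariants on the coroot lattice over $\ZZ[1/r]$ form a polynomial ring, compatibly with base change. Let $I_1,\dots,I_l$ be generators, of degrees $d_j=m_j+1$. Their Jacobian is non-zero in every characteristic not dividing $r$, so it is a unit times $\prod_{\varrho>0}\varrho$.

View the $I_j$ as coordinates on $V$ and put $\iota_j=I_j(v^*)$. For degree reasons $e_1$ is a multiple of $\p/\p I_l$, so that
\begin{equation}\label{IX}
I_j(X(s))=I_j(\xi)+\iota_js^{d_j},\qquad I_j(\xi)=0\ \text{ for }j<l .
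\end{equation}

\emph{The numbers $\iota_j$ are rational.} Indeed, $D\in\QQ[I_1,\dots,I_l,\sigma]$. The description of $\Phi_s$ in (ii) determines it, and does not change if $e_1$ is rescaled. So in the coordinates $I_j$ the map $\Phi_s$ is fixed by every automorphism of $\CC$.

Let $p\nmid r$ be prime. Extend the $p$-adic valuation to a valuation $\ord$ of $\CC$, with algebraically closed residue field $k$, and put
\[
\delta=\max\bigl(0,\ -\ord(\iota_1)/d_1,\dots,-\ord(\iota_l)/d_l\bigr).
\]
By Lemma~\ref{xi} the Jacobian is a unit at $\xi$. Hensel's lemma then shows that $X(p^\delta s)$ has integral coefficients. Its reduction $\bar X$ satisfies \eqref{IX}, with $\iota_j$ replaced by the reduction $\bar\iota_j$ of $p^{\delta d_j}\iota_j$.

\begin{lemma}\label{nonpoly}
If $\delta>0$, then $\bar X$ is not a polynomial. So for infinitely many $n$ the coefficient of $s^n$ in $X$ has valuation $-n\delta$.
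\end{lemma}
\begin{proof}
Some $\bar\iota_j$ is non-zero, so $\bar X$ is not constant. If it were a polynomial, it would have degree at least $2$, because it is even. By \eqref{IX} its leading coefficient would be a non-zero common zero of all the $I_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(iv)]
If $p\mid r+1$, then \eqref{DX} is not integral at $p$, by Lemma~\ref{xi}. So $\delta>0$, and by Lemma~\ref{nonpoly} the one-point numbers in \eqref{X} have unbounded denominators at $p$. This proves the last assertion.

We claim that $\delta=0$ for all $p\nmid r(r+1)$. Granting this, the coefficients of $X(s)$ in the coroot basis lie in $\mathcal O_K[\frac1{r(r+1)}]$, where $K$ is the number field generated by the $\varrho(\xi)$. So do the coefficients of the reciprocal of \eqref{DX}. By (iii), $\mathcal G_{\alpha,B}(0,s)$ is a finite complex linear combination of series with coefficients in this ring, and (iv) follows.

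In types $A$ and $D$, Theorems 5(iii) and 6(iii) of \cite{DYZ} give the non-zero one-point numbers in \eqref{X}, up to signs and powers of $2$ and $r$, as coefficients of the solutions $y=1+O(t^2)$ of
\[
\sum_j\frac1{r+1}\binom{r+1}{2j+1}y^{r-2j}t^{2j}=1,\qquad\sum_j\frac1{2j+1}\binom{j+r/2}{2j}y^{r-2j}t^{2j}=1
\]
respectively. Both equations have coefficients in $\ZZ[\frac1{r+1}]$ and $y$-derivative $r$ at $(y,t)=(1,0)$. So the coefficients of $X$ are $p$-adically bounded, and $\delta=0$ by Lemma~\ref{nonpoly}.

Let $\g$ be of type $E$, and suppose that $\delta>0$ for some $p\nmid r(r+1)$. Lemma~\ref{rec} gives $\ord y_m\ge\ord y_{m-1}-\ord\det(m+N)$ for large $m$. For an algebraic number $\beta$ and a fixed large $j_0$ we have
\[
\sum_{j=j_0}^m\ord(j-\beta)\le\frac m{p-1}+O(\log m).
\]
Indeed, the $j$ with $\ord(j-\beta)>e-1$ lie in one residue class modulo $p^e$, and $\ord(j-\beta)=O(\log j)$. Apply this to the $l$ roots of $\det(m+N)$, and use $\ord(\nu_\alpha)_m\ge\ord m!$. We get
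\[
\ord\bigl((\nu_\alpha)_m\,\theta_{\alpha,m}(v^*)\bigr)\ge-\frac{(l-1)m}{p-1}-O(\log m).
\]
By \eqref{X} and Lemma~\ref{nonpoly},
\begin{equation}\label{bound}
\delta\le\frac{l-1}{r(p-1)} .
\end{equation}

Since the $u_i^*$ are integral and $\delta>0$, formula \eqref{DX} shows that $\prod_{\varrho>0}\varrho(\bar X)^2$ is a non-zero constant. On the locus $I_1=\dots=I_{l-1}=0$ this product is a multiple of $I_l^l$. Hence $\bar\iota_l$ cannot be the only non-zero $\bar\iota_j$, and $\bar\iota_j\ne0$ for some $j<l$. As $\iota_j$ is rational, $\delta d_j$ is a positive integer. So \eqref{bound} gives
\[
r(p-1)\le(l-1)d_j .
\]
For $E_6$ this requires $48\le45$, and for $E_8$ it requires $180\le168$. For $E_7$ it forces $p=5$ and $d_j\in\{12,14\}$, and then $\delta=1/d_j$ by \eqref{bound}.

It remains to exclude this last case. Equations \eqref{IX} over $k$ define a $W$-torsor over the affine $s$-line, \'etale because no root vanishes on it. By Lemma~\ref{nonpoly}, the component containing the branch $\bar X$ is a non-trivial cover. By the Riemann--Hurwitz formula it is wildly ramified at infinity. The inertia group of a point above infinity fixes the value $\bar x$ of $\bar X/s$ there, and $I_i(\bar x)=\bar\iota_i$ for all $i$. So the stabilizer of $\bar x$ in $W$ has order divisible by $5$.

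The prime $5$ is good for $E_7$. Therefore the roots vanishing at $\bar x$ form a parabolic subsystem, and their reflections generate the stabilizer \cite[\S3]{St}. This subsystem has rank at least $4$. So $\bar x\in L\otimes k$, where $L$ is the lattice of coweights orthogonal to it, of rank at most $3$.

Let $\zeta\in k$ have order $d_j$. Since $\bar\iota_i=0$ unless $d_j\mid d_i$, the vectors $\zeta\bar x$ and $\bar x$ have the same invariants. So some element of $W$ sends $\bar x$ to $\zeta\bar x$. This element preserves the subsystem, hence $L$, and it has the eigenvalue $\zeta$ on $L\otimes k$. But the eigenvalues of a finite order automorphism of a lattice of rank at most $3$ have order dividing $4$ or $6$. This contradiction proves the claim.
\end{proof}

\end{document}
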